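# A short proof of Lusztig's theorem on the Hecke module of twisted involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig proved that the twisted involutions of any Coxeter group span a Hecke algebra module with a bar operator and a canonical basis. We give a short proof that uses only textbook facts about Coxeter groups. The differences between the two alternating products of a pair of generators satisfy a three-term recurrence. In the difficult case, the braid relation follows by reflecting this recurrence about its midpoint.

## 1. The theorem

Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order $\le$. Let $w\mapsto w^*$ be an automorphism of $W$ with square $1$ that preserves $S$, and put
$$I=\{w\in W: w^*=w^{-1}\}.$$

Let $\mathcal A=\mathbb Z[u,u^{-1}]$. The Hecke algebra $\mathcal H$ is the $\mathcal A$-algebra with generators $T_s$ $(s\in S)$, subject to the braid relations and the quadratic relations
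$$T_s^2=(u^2-1)T_s+u^2 .$$
It has the usual basis $(T_w)_{w\in W}$, and a ring involution given by $\bar u=u^{-1}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$. Let $M$ be the free $\mathcal A$-module with basis $(a_w)_{w\in I}$.

**Theorem** (Lusztig [L1, Theorems 0.1, 0.2, 0.4]).

**(A)** *There is a unique $\mathcal H$-module structure on $M$ such that, for $s\in S$ and $w\in I$,*
$$
T_sa_w=\begin{cases}
ua_w+(u+1)a_{sw} & \text{if } sw=ws^*,\ sw>w,\\
(u^2-u-1)a_w+(u^2-u)a_{sw} & \text{if } sw=ws^*,\ sw<w,\\
a_{sws^*} & \text{if } sw\ne ws^*,\ sw>w,\\
(u^2-1)a_w+u^2a_{sws^*} & \text{if } sw\ne ws^*,\ sw<w.
\end{cases}\tag{1}
$$

**(B)** *There is a unique additive map $\mu\mapsto\bar\mu$ on $M$ such that $\overline{a_1}=a_1$ and $\overline{h\mu}=\bar h\bar\mu$ for all $h\in\mathcal H$, $\mu\in M$. It is an involution, and*
$$\overline{a_w}=(-1)^{\ell(w)}\,T_{w^{-1}}^{-1}\,a_{w^{-1}} .$$

**(C)** *Extend scalars to $\mathbb Z[v,v^{-1}]$, where $v^2=u$ and $\bar v=v^{-1}$. For each $w\in I$ there is a unique bar-invariant element*
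$$A_w=v^{-\ell(w)}\sum_{y\in I,\ y\le w}P^\sigma_{y,w}\,a_y$$
*with $P^\sigma_{y,w}\in\mathbb Z[u]$, $P^\sigma_{w,w}=1$, and $\deg P^\sigma_{y,w}\le(\ell(w)-\ell(y)-1)/2$ for $y<w$. These elements form a basis.*

### Previous proofs

The main difficulty is to show that the operators (1) satisfy the braid relations.

- Lusztig and Vogan [LV1] constructed the module, the bar operator and the basis for Weyl groups and affine Weyl groups, using geometry.
- Lusztig [L1] proved the general theorem. Using Kilmoyer's theorem, he lists the twisted involutions in seven types of dihedral double coset, and identifies each span with a left ideal of the dihedral Hecke algebra. Four of the types each need a specially constructed generator, whose properties are checked "by direct computation" [L1, 2.7–2.10].
- Alvis [A], building on Lusztig's results, characterized by their dihedral components all labelled digraphs on which formulas of the shape (1) define a module.
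- Lusztig and Vogan [LV2] gave a conceptual construction for finite $S$, based on Soergel bimodules and the theorem of Elias and Williamson [EW].

Of the proofs I know for arbitrary $W$, Lusztig's is the most elementary.

### What is new

The new part is the proof of the braid relations in §3. It rests on two identities, each immediate from the quadratic relation. The first reduces the braid relation for $s,t$ to basis vectors having neither $s$ nor $t$ as a descent. The second is a recurrence that settles Lusztig's four difficult types together. We construct no left ideals or auxiliary modules, and use no double coset theory or representation theory.

The other two parts are also shortened. For (B) we use Lusztig's formula, but only two of his four verifications are needed. For (C), one triangularity lemma replaces the coefficient recursions and the Möbius function in [L1, 4.2–4.8]. The further results of [L1], including the value of that Möbius function, are neither used nor reproved.

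Chebyshev-type recurrences are familiar in dihedral Hecke algebras; compare [L2, Chapter 7]. The operation $s\bullet w$ below is standard [RS, Hul]. The last step of §5 is the usual Kazhdan–Lusztig argument [KL], [L2, 5.2].

### Facts used

Let $V$ be the geometric representation of $W$, with basis of simple roots $(\alpha_s)_{s\in S}$. Besides elementary properties of dihedral groups, we use the following facts. They hold whether or not $S$ is finite.

- **(F1)** Every root is positive or negative, and proportional roots agree up to sign. We have $ws>w$ if and only if $w\alpha_s>0$. The reflection $s$ permutes the positive roots other than $\alpha_s$. For $r,s\in S$, we have $wrw^{-1}=s$ if and only if $w\alpha_r=\pm\alpha_s$. See [Hum, 5.3–5.7].
- **(F2)** If $K\subseteq S$ and $rb>b$ for all $r\in K$, then $\ell(yb)=\ell(y)+\ell(b)$ for all $y\in W_K=\langle K\rangle$. See [BB, 2.4.4].
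- **(F3)** The set $\{y:y\le w\}$ is finite. It is stable under $y\mapsto sy$ if $sw<w$, and under $y\mapsto ys$ if $ws<w$. See [BB, §2.2].

Since $M$ is torsion-free, we may cancel nonzero scalars such as $u+1$.

## 2. Short and long steps

Let $*$ act linearly on $V$ by $\alpha_s^*=\alpha_{s^*}$. For $w\in I$, the map $\theta_w(\beta)=w(\beta^*)$ is a linear involution of $V$ that permutes the roots. For $x\in W$ put $x\cdot w=xw(x^*)^{-1}\in I$. Then $\theta_{x\cdot w}=x\theta_wx^{-1}$.

The map $x\mapsto(x^*)^{-1}$ sends $sw$ to $ws^*$, so $\ell(sw)=\ell(ws^*)$. Since $\theta_w\alpha_s=w\alpha_{s^*}$, (F1) gives
$$sw>w\iff\theta_w\alpha_s>0,\qquad\quad sw=ws^*\iff\theta_w\alpha_s=\pm\alpha_s.\tag{2}$$

Put $s\bullet w=sw$ if $sw=ws^*$, and $s\bullet w=sws^*$ otherwise. The map $w\mapsto s\bullet w$ is an involution of $I$. In the second case, $sw\alpha_{s^*}=s\theta_w\alpha_s$ has the same sign as $\theta_w\alpha_s$, so $\ell(sws^*)-\ell(sw)=\ell(sw)-\ell(w)$.

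Thus, for each $s$, the set $I$ splits into pairs $w<w'=s\bullet w$ with $sw>w$ and $sw'<w'$. We call $w\to w'$ an *$s$-step*. It is *short* if $w'=sw$ and *long* if $w'=sws^*$. A short step raises the length by $1$, and a long step by $2$.

Define $\mathcal A$-linear operators $T_s$ on $M$ by (1). Along an $s$-step,
$$(T_s-u)a_w=(u+1)a_{w'}\quad\text{(short)},\qquad\quad T_sa_w=a_{w'}\quad\text{(long)}.\tag{3}$$
On the span of $a_w$ and $a_{w'}$, the matrix of $T_s$ is
$$\begin{pmatrix}u&u^2-u\\u+1&u^2-u-1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0&u^2\\1&u^2-1\end{pmatrix}.$$
Both have trace $u^2-1$ and determinant $-u^2$. Hence $T_s$ satisfies the quadratic relation.

## 3. The braid relations: proof of (A)

Fix distinct $s,t\in S$ such that $st$ has finite order $m$. For $j\ge0$ put
$$F_j=\underbrace{\cdots T_sT_tT_s}_{j\text{ factors}},\qquad G_j=\underbrace{\cdots T_tT_sT_t}_{j\text{ factors}},\qquad D_j=F_j-G_j .$$
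Then $D_0=0$, and we must show that $D_m=0$.

**Lemma 1.** *Let $c=u^2-1$ and $X=T_s+T_t-c$. For $j\ge1$:*

*(a) the kernel of $D_j$ is stable under $T_s$ and $T_t$;*

*(b) $D_{j+1}+u^2D_{j-1}=XD_j$.*

*Proof.* Let $L$ and $L'$ be the leftmost factors of $F_j$ and $G_j$. One is $T_s$ and the other is $T_t$. By the quadratic relation,
$$
\begin{aligned}
LF_j&=cF_j+u^2F_{j-1}, & L'F_j&=F_{j+1}, & F_jT_s&=cF_j+u^2G_{j-1},\\
LG_j&=G_{j+1}, & L'G_j&=cG_j+u^2G_{j-1}, & G_jT_s&=F_{j+1}.
\end{aligned}
$$
The first two columns give (b). The last two give $D_jT_s=(c-L')D_j$. So $\ker D_j$ is stable under $T_s$, and by symmetry under $T_t$. ∎

We prove $D_ma_b=0$ for all $b\in I$ by induction on $\ell(b)$. If $sb<b$ or $tb<b$, then $b$ is the end of an $s$-step or a $t$-step. The claim then follows from the induction hypothesis, (3) and Lemma 1(a).

So assume that $sb>b$ and $tb>b$. Put
$$K=\{s,t\},\qquad U=\mathbb R\alpha_s+\mathbb R\alpha_t,\qquad \theta=\theta_b,$$
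and let $w_K$ be the longest element of $W_K$. By (2), the roots $\theta\alpha_s$ and $\theta\alpha_t$ are positive.

### Case 1: $\theta U\ne U$

In this case we evaluate $F_ma_b$ and $G_ma_b$ directly.

Let $\Psi$ be the set of positive roots outside $U$. It is stable under $W_K$, because $W_K$ changes only the $\alpha_s$- and $\alpha_t$-coordinates of a vector. By symmetry we may assume that $\theta\alpha_t\in\Psi$.

A positive root in $U$ other than $\alpha_s$ has a positive $\alpha_t$-coordinate. Since $\theta\alpha_s>0$, it follows that
$$\theta\beta\in\Psi\quad\text{for every positive root }\beta\in U\text{ other than }\alpha_s.\tag{4}$$
If $\theta\alpha_s\in U$, then $\theta\alpha_s=\alpha_s$, since otherwise (4) with $\beta=\theta\alpha_s$ would give $\alpha_s\in\Psi$. So either $\theta\alpha_s\in\Psi$ or $\theta\alpha_s=\alpha_s$.

Let $r_1,\dots,r_m$ be either of the two alternating sequences in $s,t$. Put $x_i=r_i\cdots r_1$ and $\beta_i=x_{i-1}^{-1}\alpha_{r_i}$. The $\beta_i$ are the $m$ positive roots of the dihedral group $W_K$, in order from $\beta_1=\alpha_{r_1}$ to $\beta_m=\alpha_{r_2}$. For $z\in I\cap W_Kb$ we have $\theta_z\in W_K\theta$, so
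$$\theta_{x_{i-1}\cdot z}\,\alpha_{r_i}=x_{i-1}\theta_z\beta_i\in W_K\,\theta\beta_i .$$
If $\theta\beta_i\in\Psi$, then (2) shows that $x_{i-1}\cdot z\to x_i\cdot z$ is a long $r_i$-step. Hence
$$T_{r_j}\cdots T_{r_1}a_z=a_{x_j\cdot z}\qquad\text{whenever }\theta\beta_1,\dots,\theta\beta_j\in\Psi.\tag{5}$$

If $\theta\alpha_s\in\Psi$, then (4) and (5) give $F_ma_b=a_{w_K\cdot b}=G_ma_b$.

If $\theta\alpha_s=\alpha_s$, then $b\to sb$ is a short step. Take $r_1=t$, and write $x=x_{m-1}$, $r=r_m$ and $w=x\cdot b$. Since $\beta_m=\alpha_s$, we have $x\alpha_s=\alpha_r$. Therefore $\theta_w\alpha_r=\alpha_r$, and $w\to rw=x\cdot(sb)$ is a short step too. By (4), formula (5) applies with $j=m-1$ to both $z=b$ and $z=sb$. It gives
$$F_ma_b=G_{m-1}\bigl(ua_b+(u+1)a_{sb}\bigr)=ua_w+(u+1)a_{rw}=T_ra_w=G_ma_b .$$

### Case 2: $\theta U=U$

The involution $\theta$ now preserves the cone spanned by $\alpha_s$ and $\alpha_t$, so it permutes these two roots. Thus $br^*=r^\circ b$ for $r\in K$, where $r\mapsto r^\circ$ is a permutation of $K$. Put $\varepsilon=1$ if this permutation is trivial, and $\varepsilon=0$ otherwise. Write
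$$m=\varepsilon+2k+\delta,\qquad k\ge0,\quad \delta\in\{0,1\}.$$

**Two paths.** Start at $b$ and apply $s\bullet$ and $t\bullet$ alternately, beginning with either one. We claim that this reaches $w_Kb$ by $\varepsilon$ short steps, then $k$ long steps, then $\delta$ short steps.

The path stays in $W_Kb$, where (F2) lets us compute lengths in $W_K$. An $r$-step from $yb$ is short exactly when $ry=yr^\circ$. So the first step is short exactly when $\varepsilon=1$.

Suppose a step has brought us to $yb$ with $0<\ell(y)<m$. Then $y$ has a unique reduced word, and this word begins with the letter just used. The other letter $r$ therefore gives a further step, and $\ell(yr^\circ)=\ell(ry)=\ell(y)+1$. The elements $ry$ and $yr^\circ$ have reduced words beginning with different letters, so they are equal exactly when $\ell(y)+1=m$. This proves the claim.

**The relation given by the paths.** Each path has $m-k$ steps. By (3),
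$$Ea_b=(u+1)^{\varepsilon+\delta}a_{w_Kb}=E'a_b .\tag{6}$$
Here $E$ is obtained from $F_{m-k}$ by subtracting $u$ from its rightmost factor if $\varepsilon=1$, and from its leftmost factor if $\delta=1$. The operator $E'$ is obtained from $G_{m-k}$ in the same way.

Put $d_j=u^{-j}D_ja_b$. Expanding the modified factors turns (6) into the last column of this table.

| $(\varepsilon,\delta)$ | $m$ | $E$ | $E-E'$ | relation |
|---|---|---|---|---|
| $(0,0)$ | $2k$ | $F_k$ | $D_k$ | $d_k=0$ |
| $(1,0)$ | $2k+1$ | $F_{k+1}-uG_k$ | $D_{k+1}+uD_k$ | $d_{k+1}=-d_k$ |
| $(0,1)$ | $2k+1$ | $F_{k+1}-uF_k$ | $D_{k+1}-uD_k$ | $d_{k+1}=d_k$ |
| $(1,1)$ | $2k+2$ | $F_{k+2}-uF_{k+1}-uG_{k+1}+u^2G_k$ | $D_{k+2}-u^2D_k$ | $d_{k+2}=d_k$ |

**Reflection.** By Lemma 1(b),
$$d_{j+1}+d_{j-1}=u^{-1}Xd_j\qquad(0<j<m).\tag{7}$$
This recurrence is unchanged by $j\mapsto m-j$. It is therefore also satisfied by
$$g_j=d_{m-j}+(-1)^\delta d_j\qquad(0\le j\le m).$$

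The table gives $g_k=g_{k+1}=0$. In the last three rows this is immediate. In the first row $g_k=2d_k=0$, and $g_{k+1}=d_{k-1}+d_{k+1}=u^{-1}Xd_k=0$.

A solution of (7) with two consecutive zero terms vanishes identically. Since $d_0=0$, we obtain $d_m=g_0=0$. That is, $D_ma_b=0$.

The operators (1) thus satisfy the defining relations of $\mathcal H$. Uniqueness holds because the $T_s$ generate $\mathcal H$. This proves (A). ∎

## 4. The bar operator: proof of (B)

Following Lusztig, define an additive map $B:M\to M$ by
$$B(fa_w)=(-1)^{\ell(w)}\,\bar f\;\overline{T_w}\,a_{w^*}\qquad(f\in\mathcal A,\ w\in I).$$
This is the formula in (B), and $B(a_1)=a_1$.

Let $w\to w'$ be an $s$-step. Then $w^*\to w'^*$ is an $s^*$-step of the same kind. We first show that
$$B(T_sa_w)=T_s^{-1}B(a_w).\tag{8}$$

If the step is long, then $\overline{T_{w'}}=T_s^{-1}\,\overline{T_w}\,T_{s^*}^{-1}$ and $a_{w'^*}=T_{s^*}a_{w^*}$. So $B(a_{w'})=T_s^{-1}B(a_w)$, which is (8).

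If the step is short, then $\overline{T_{w'}}=T_s^{-1}\,\overline{T_w}=\overline{T_w}\,T_{s^*}^{-1}$. Using (3) for both steps, together with $\overline{u+1}=u^{-1}(u+1)$, we get
$$B\bigl((T_s-u)a_w\bigr)=-(-1)^{\ell(w)}u^{-1}\,\overline{T_{w'}}\,(T_{s^*}-u)\,a_{w^*}=(T_s^{-1}-u^{-1})B(a_w).$$
This is again (8).

By (8), $B(ha_w)=\bar hB(a_w)$ for every $h$ in the subalgebra $\mathcal A+\mathcal AT_s$. Applying this to $h$ and to $T_sh$ shows that $B(T_s\mu)=T_s^{-1}B(\mu)$ for $\mu=ha_w$. By (3), $(u+1)a_{w'}$ is of this form, so the identity also holds for $\mu=a_{w'}$. It therefore holds on every basis vector, and $B(h\mu)=\bar hB(\mu)$ for all $h\in\mathcal H$ and $\mu\in M$.

Finally, (3) and induction on length show that each $a_w$ has a nonzero scalar multiple in $\mathcal Ha_1$. So two maps as in (B), which agree on $\mathcal Ha_1$, agree on $M$. For the same reason $B^2$, which is $\mathcal H$-linear and fixes $a_1$, is the identity. ∎

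## 5. The canonical basis: proof of (C)

Sums in this section run over elements of $I$. Put $\tilde a_w=u^{\ell(w)}\,\overline{a_w}\in M$.

**Lemma 2.** *For $w\in I$, we have $\tilde a_w\in a_w+\sum_{y<w}\mathbb Z[u]\,a_y$.*

*Proof.* This is clear for $w=1$. We assume it for $w$ and prove it for the end $w'$ of an $s$-step $w\to w'$. Apply the bar operator to (3), and use $u^2T_s^{-1}=T_s+1-u^2$. This gives
$$(u+1)\tilde a_{w'}=(T_s+1-u-u^2)\,\tilde a_w\quad\text{(short)},\qquad \tilde a_{w'}=(T_s+1-u^2)\,\tilde a_w\quad\text{(long)}.$$

Since $sw'<w'$ and $w's^*<w'$, (F3) and (1) show that $\sum_{y\le w'}\mathbb Z[u]a_y$ is stable under $T_s$. It therefore contains the right-hand side in either case. It also contains $\tilde a_{w'}$, because a Laurent polynomial $f$ with $(u+1)f\in\mathbb Z[u]$ lies in $\mathbb Z[u]$.

On the right, $a_{w'}$ arises only from the term $T_sa_w$. Its coefficient there is $u+1$ for a short step and $1$ for a long step. So its coefficient in $\tilde a_{w'}$ is $1$. ∎

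Fix $w\in I$. Put $n_y=\ell(w)-\ell(y)$, and let $\iota(\mu)=u^{\ell(w)}\bar\mu$. Then $\iota$ is an additive involution of $M$, and
$$\iota(fa_y)=u^{n_y}\bar f\,\tilde a_y\qquad(f\in\mathcal A).\tag{9}$$
Call $C=a_w+\sum_{y<w}p_ya_y$ *admissible* if each $p_y$ lies in $\mathbb Z[u]$ and has degree less than $n_y/2$. Writing $A_w=v^{-\ell(w)}C$, we must show that exactly one admissible $C$ is fixed by $\iota$.

By (9) and Lemma 2 we have the following observation.

> (†) Suppose that $\iota\mu=\pm\mu\neq0$. Let $y$ have maximal length in the support of $\mu$, and let $f$ be the coefficient of $a_y$. Then $u^{n_y}\bar f=\pm f$, with the same sign.

*Uniqueness.* If two fixed admissible elements differ, apply (†) to their difference. It gives a nonzero $f\in\mathbb Z[u]$ with $\deg f<n_y/2$ and $u^{n_y}\bar f=f$. This is impossible.

*Existence.* Let $C$ be admissible, and put $e=\iota C-C$. Then $\iota e=-e$, and $e\in\sum_{y<w}\mathbb Z[u]a_y$ by (9) and Lemma 2.

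If $e\ne0$, take $y$ and $f$ as in (†). Since $u^{n_y}\bar f=-f$, we have $f=p-u^{n_y}\bar p$, where $p\in\mathbb Z[u]$ is the part of $f$ of degree less than $n_y/2$. Replace $C$ by the admissible element $C+pa_y$. This adds $u^{n_y}\bar p\,\tilde a_y-pa_y$ to $e$. It thus removes $y$ from the support of $e$, and otherwise changes only coefficients at elements below $y$.

Start with $C=a_w$, and make these corrections for the finitely many $y<w$ in order of decreasing length. We end with $e=0$, as required.

The $A_w$ are unitriangular with respect to the basis $(v^{-\ell(w)}a_w)$, and lower Bruhat intervals are finite. So they form a basis. This proves (C), and the theorem. ∎

## References

[A] D. Alvis, *A class of representations of Hecke algebras*, arXiv:1306.4821.

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

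[EW] B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014), 1089–1136.

[Hul] A. Hultman, *The combinatorics of twisted involutions in Coxeter groups*, Trans. Amer. Math. Soc. 359 (2007), 2787–2798.

[Hum] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[KL] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979), 165–184.

[L1] G. Lusztig, *A bar operator for involutions in a Coxeter group*, Bull. Inst. Math. Acad. Sinica (N.S.) 7 (2012), 355–404; arXiv:1112.0969.

[L2] G. Lusztig, *Hecke Algebras with Unequal Parameters*, CRM Monograph Series 18, Amer. Math. Soc., 2003.

[LV1] G. Lusztig and D. A. Vogan, Jr., *Hecke algebras and involutions in Weyl groups*, Bull. Inst. Math. Acad. Sinica (N.S.) 7 (2012), 323–354; arXiv:1109.4606.

[LV2] G. Lusztig and D. A. Vogan, Jr., *Hecke algebras and involutions in Coxeter groups*, arXiv:1312.3237.

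[RS] R. W. Richardson and T. A. Springer, *The Bruhat order on symmetric varieties*, Geom. Dedicata 35 (1990), 389–436.
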